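\documentclass[prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}

\title{Two-sided bounds on the roughening transition of the
Kardar-Parisi-Zhang equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the phase boundary of the Kardar-Parisi-Zhang equation without any
truncation. The Hall-Post inequality for bosons is continued to a real number
of replicas, where it yields a variational upper bound on the critical coupling
$g_c$. For an infinite-dimensional family of short-range noise correlators, we
prove that $g_2\le g_c\le 2d\,g_2/(d+2)$ in every dimension $d\ge3$, where the
two-replica threshold $g_2$ is known in closed form. This fixes $g_c$ to
$\pm9\%$ in $d=3$, and to within a factor smaller than two in all dimensions.
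\end{abstract}
\maketitle

The Kardar-Parisi-Zhang (KPZ) equation \cite{kpz},
\begin{equation}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\eta ,
\label{kpz}
\end{equation}
describes an interface driven by a centered Gaussian noise with covariance
$2D\,R(x-x')\,\delta(t-t')$, $x\in\mathbb{R}^d$. The smooth, even correlator
$R$, with $R(0)=1$, provides the ultraviolet cutoff and the unit of length.
The only remaining parameter is $g=\lambda^2D/4\nu^3$. For $d>2$, a critical
value $g_c$ separates a smooth phase from a strong-coupling phase.

The position of this boundary is poorly controlled. Canet, Chat\'e, Delamotte
and Wschebor obtained both phases and their separatrix from a truncation of the
non-perturbative renormalization group (NPRG) \cite{canet}. Its error is
unknown, the flow changes character near $d=4$, and the transition fixed point
could not be reached for $d>5$. Later orders improved the strong-coupling
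exponents in low dimensions \cite{kloss} but remain approximations. The
perturbation series can be summed \cite{wiese}, and it singles out the coupling
$g_2$ at which two replicas bind. One has $g_c\ge g_2$ \cite{msz}, but for
lattice polymers the inequality is strict \cite{gap}. There, the transition is
instead governed by the moment of order $1+2/d$ \cite{junk,jl}, which is not
accessible to calculation. Explicit upper bounds are much weaker. In the
continuum, strong coupling has been established for large enough $g$
\cite{msz}. On the $d=3$ lattice with Gaussian disorder, the classical bound
\cite{comets} gives $g_c/g_2\lesssim3.3$. Combining Refs.~\cite{junk,jl} with
hypercontractivity \cite{nelson} lowers this to $d/2$, a factor that grows
without limit with $d$.

In this Letter, we derive a variational upper bound on $g_c$ that applies to
any $R$ and only involves a two-body problem. For the correlators (\ref{family})
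below, we show that it gives
\begin{equation}
g_2\le g_c\le\frac{2d}{d+2}\,g_2,\qquad g_2=\frac{d(d-2)}{2},
\label{main}
\end{equation}
in every integer dimension $d\ge3$. No scaling assumption or replica limit is
used. Our results concern the phase diagram only: we do not improve the
estimates of the roughness exponent.

We begin with the polymer representation. Measure time in units of $1/2\nu$ and
start from a flat interface. Then $\lambda h/2\nu$ has the law of
$\ln Z_t+gt/2$, where
\begin{equation}
Z_t={\rm E}_B\exp\Big(\sqrt g\int_0^t\!\xi(s,B_s)\,ds-\frac{gt}{2}\Big).
\label{Z}
\end{equation}
Here $B$ is a standard Brownian motion, and $\xi$ has covariance
$R(x-x')\delta(t-t')$. We write $\E$ for averages over the Gaussian fields, so
that $\E Z_t=1$. The limit $f(g)=\lim t^{-1}\E\ln Z_t$ exists by
superadditivity. By Jensen's inequality, it is non-positive and non-increasing
in $g$. It measures how far the growth velocity falls below its weak-coupling
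value, and as usual \cite{comets} we define
\begin{equation}
g_c=\inf\{g: f(g)<0\}.
\end{equation}
The growth of $\E Z_t^2$ is governed by the operator $\nabla^2+gR$, and $g_2$ is
the coupling above which this operator has a bound state.

For integer $p$, the moment $\E Z_t^p$ describes $p$ bosons with pair
attraction $gR$. The Hall-Post inequality \cite{hallpost} states that they cannot
bind unless two bosons bind at coupling $pg/2$. Our first step shows that, for
$1<p<2$, a reversed inequality holds.

Call $\psi=e^{\phi}$ \emph{admissible} if $\phi$ is smooth and even, $\phi(0)=0$,
all derivatives of $\phi$ are bounded, and the kernel
$\phi(x-y)-\phi(x)-\phi(y)$ is positive semi-definite. Suppose that an
admissible $\psi$ satisfies, for some $\gamma,\cE>0$,
\begin{equation}
\nabla^2\psi+\gamma R\,\psi\ge\cE\,\psi\quad\text{on }\mathbb{R}^d .
\label{sub}
\end{equation}
We claim that, for $1<p\le2$ and $g=2\gamma/p$,
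\begin{equation}
\E Z_t^p\ge c\,e^{(p-1)\cE t}.
\label{hp}
\end{equation}
The constant $c$ equals 1 if the polymer starts at the origin, and is positive
if its starting point has a Gaussian law.

To prove this, we realize the Jastrow state $\prod_{i<j}\psi(x_i-x_j)^{2/p}$
for real $p$ by a random terminal condition. Set $q=p-1$ and $C=2\phi/p$. Let
$\zeta$ be a centered Gaussian field, independent of $\xi$, with covariance
$C(x-y)-C(x)-C(y)$, and put
\begin{equation}
w(x)=e^{\zeta(x)+pC(x)} .
\end{equation}
This is the normalization familiar from max-stable fields \cite{ksh}; it ensures
that $\E w(x)^p=1$ for all $x$. Let $Z_t(dx)$ be the contribution to (\ref{Z}) of
the paths ending in $dx$, and define
\begin{equation}
W_t=\int Z_t(dx)\,w(x),\qquad U(t)=\E W_t^p .
\end{equation}
Jensen's inequality for the probability measure $Z_t(dx)/Z_t$ gives
$U(t)\le\E Z_t^p$. It is therefore enough to show that $U'\ge q\cE U$.

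For a function $F$ of $n$ positions, let $\langle F\rangle$ be its average over
independent points $x_1,\dots,x_n$ drawn from $Z_t(dx)w(x)/W_t$. Write
$\av{F}=\E[W_t^p\langle F\rangle]$, $R_{ij}=R(x_i-x_j)$, $C_{ij}=C(x_i-x_j)$,
$v_{ij}=\nabla C(x_i-x_j)$, and $a=\nabla\ln w$. It\^o's formula gives
\begin{equation}
U'=\frac{pq}{2}\,g\,\av{R_{12}}
+\frac p2\,\av{\nabla\!\cdot a(x_1)+|a(x_1)|^2}.
\label{ito}
\end{equation}
All expectations converge. Indeed, the moments of $w(x)$ grow at most
exponentially in $|x|$, whereas the path has Gaussian tails. Negative moments
of $W_t$ are finite by Jensen's inequality.

We now integrate by parts in $\zeta$. The average $\av{F}$ carries the weight
$W_t^{p-n}\prod_{i\le n}w(x_i)$, and the covariance of $\nabla\zeta(x)$ with
$\zeta(y)$ is $\nabla C(x-y)-\nabla C(x)$. The second term occurs with total
multiplicity $n+(p-n)=p$, and so cancels the drift $p\nabla C$ in $a$. Using
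$\nabla C(0)=0$ and $\E|\nabla\zeta|^2=-\nabla^2C(0)$, we obtain
\begin{eqnarray}
\av{\nabla\!\cdot a(x_1)}&=&\av{\nabla^2C(0)+q\nabla^2C_{12}},\nonumber\\
\av{|a(x_1)|^2}&=&\av{-\nabla^2C(0)+q\,v_{12}\cdot a(x_1)},\nonumber\\
\av{v_{12}\cdot a(x_1)}&=&\av{|v_{12}|^2+(p-2)\,v_{12}\cdot v_{13}} .\nonumber
\end{eqnarray}
Thus Eq.~(\ref{ito}) becomes the exact identity
\begin{equation}
U'=\frac{pq}{2}\av{gR_{12}+\nabla^2C_{12}+|v_{12}|^2-(2-p)\,v_{12}\cdot v_{13}}.
\label{exact}
\end{equation}
The three-replica term is controlled by the antisymmetry $v_{ij}=-v_{ji}$. In
each realization,
\begin{equation}
0\le\langle|v_{12}+v_{23}+v_{31}|^2\rangle
=3\langle|v_{12}|^2\rangle-6\langle v_{12}\cdot v_{13}\rangle .
\label{tri}
\end{equation}
For $p\le2$, the integrand of (\ref{exact}) may therefore be bounded below by
\begin{equation}
gR+\nabla^2C+\frac p2|\nabla C|^2
=\frac2p\Big(\gamma R+\frac{\nabla^2\psi}{\psi}\Big)\ge\frac{2\cE}{p}.
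\end{equation}
Hence $U'\ge q\cE U$, which proves (\ref{hp}) with $c=U(0)$.

Our second step shows that, for $d\ge3$, the growth (\ref{hp}) at some
$p<1+2/d$ forces $f<0$. The idea, which is to detect rare high peaks under the
size-biased law, is due to Junk and Lacoin \cite{jl}. Their work is on the
lattice, so we give a complete continuum argument. Let $n_s$ be the centered
Gaussian density with variance $s$ per coordinate. Let $Z_I[\rho]$ be the
partition function (\ref{Z}) on a time interval $I$, with starting density
$\rho$. For $z\in\mathbb{Z}^d$ and $x$ in the unit cube centered at $z$,
completing the square gives
\begin{equation}
c_d\,n_{1/2}(\cdot-z)\le n_1(\cdot-x)\le C_d\,n_2(\cdot-z),
\label{gauss}
\end{equation}
with positive constants that depend only on $d$.

We first extract a rare local event. Set $Y=Z_{[0,T]}[n_{1/2}]$ and
$\alpha(u)=\E[Y;Y\ge u]$, so that
$\E Y^p=q\int_0^\infty u^{q-1}\alpha(u)\,du$. Fix $q'$ with $q<q'<2/d$. If
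$\alpha(u)<u^{-q'}$ held for all $u\ge e^{\cE T/2}$, we would have
$\E Y^p\le e^{q\cE T/2}+q/(q'-q)$. This contradicts (\ref{hp}) for large $T$.
For each large $T$ there is thus a level $u\ge e^{\cE T/2}$ with
\begin{equation}
\alpha\equiv\alpha(u)\ge u^{-q'},\qquad\PP(Y\ge u)\le\alpha/u .
\label{rare}
\end{equation}

Next, choose $\varepsilon>0$ so small that
$2\delta\equiv1-q'd/2-(1+3d/2)\varepsilon$ is positive, and set
\begin{equation}
N=\lceil u^\varepsilon/\alpha\rceil,\quad\tau=N(T+1),\quad
\ell=u^\varepsilon\sqrt\tau .
\end{equation}
For $0\le j<N$, let $t_j=j(T+1)$ and $I_j=[t_j+1,t_{j+1}]$. Say that slab $j$
has a peak at $z\in\mathbb{Z}^d$ if $Z_{I_j}[n_{1/2}(\cdot-z)]\ge u$. Let $A$ be
the event that at least $k$ slabs have a peak in $|z|_\infty\le\ell$. Since
$N\le2u^\varepsilon/\alpha\le2u^{q'+\varepsilon}$ and $T=O(\ln u)$, the expected
number of such slabs is at most $N(3\ell)^d\alpha/u\le u^{-\delta}$ for large
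$T$. The slabs are independent, so
\begin{equation}
\PP(A)\le u^{-k\delta}.
\label{PA}
\end{equation}

Now let $Z_*=Z_{[0,\tau]}[n_2]$ and consider the size-biased law
$\tilde\PP=Z_*\PP$. It is the noise marginal of the joint law in which a path
and a noise are weighted by the exponential in (\ref{Z}). Under this joint law
the path is Brownian. Condition on the path and the noise up to time $t_j$, with
$B_{t_j}=x$. The noise in $I_j$ then has density $Z_{I_j}[n_1(\cdot-x)]$ with
respect to $\PP$. By (\ref{gauss}), slab $j$ has a peak at the site nearest to
$x$ with conditional probability at least $c_d\alpha$. The number of such slabs
therefore dominates a binomial variable of mean
$c_dN\alpha\ge c_du^\varepsilon$. Moreover, the path leaves
$|x|_\infty\le\ell-1$ with probability $O(e^{-bu^{2\varepsilon}})$, for some
$b>0$. For fixed $k$, it follows that
$\tilde\PP(A^c)=O(e^{-b'u^\varepsilon})$ with $b'>0$.

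Take $k>4(d+1)/\delta$, and note that $\tau\le u^2$ for large $T$. The
Cauchy-Schwarz inequality, applied on $A$ and on $A^c$, then gives
\begin{equation}
\E Z_*^{1/2}\le\PP(A)^{1/2}+\tilde\PP(A^c)^{1/2}\le\tau^{-d-1}
\label{half}
\end{equation}
for large $T$.

It remains to iterate (\ref{half}), by the fractional moment method \cite{cv}.
Consider $M$ periods of length $\tau+1$, and switch off the noise during the
first unit of time of each period. This is a conditional expectation, so it can
only increase $\E Z^{1/2}$. Decompose the paths according to the unit cubes in
which they end each period. Use the upper bound in (\ref{gauss}), the inequality
$(\sum b_i)^{1/2}\le\sum b_i^{1/2}$, and the independence of the periods. This
yields
\begin{equation}
\E Z_{M(\tau+1)}^{1/2}\le\Theta^M,\qquad
\Theta=C_d^{1/2}\sum_{z}\E Z_*(z)^{1/2},
\end{equation}
where $Z_*(z)$ is the part of $Z_*$ that ends in the cube at $z$. By
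(\ref{half}), the terms with $|z|_\infty\le\tau$ sum to at most
$(2\tau+1)^d\tau^{-d-1}$. The others are bounded by $(\E Z_*(z))^{1/2}$, and
their sum is exponentially small in $\tau$. Hence $\Theta<1$ for large $T$, and
$f\le2\ln\Theta/(\tau+1)<0$.

Letting $p$ increase to $1+2/d$, the two steps combine into our variational
principle. \emph{For any correlator $R$ and any $d\ge3$, if an admissible $\psi$
satisfies (\ref{sub}), then}
\begin{equation}
g_c\le\frac{2d}{d+2}\,\gamma .
\label{var}
\end{equation}

We now exhibit correlators for which $\gamma$ can be taken arbitrarily close to
$g_2$. Let $\sigma$ be any probability measure with mean 1 and compact support
in $(0,\infty)$. With $r=|x|$ and $y=r^2/2$, put
$L(y)=\int e^{-ay}\sigma(da)$ and
\begin{equation}
R=-\frac2d\,L'(y)+\frac{d-2}{d}\,\frac{L(y)\,[1-L(y)]}{y}.
\label{family}
\end{equation}
Since $(1-L)/y=\int\sigma(da)\int_0^ae^{-by}db$, this is a positive mixture of
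Gaussians. It is therefore a smooth, strictly positive covariance with Gaussian
tails, and $R(0)=1$. The simplest member, for $\sigma=\delta_1$, is
\begin{equation}
R_1=\frac2d\,e^{-y}+\frac{d-2}{d}\int_1^2e^{-ay}\,da .
\label{R1}
\end{equation}
Define $\psi_0$ by
\begin{equation}
\ln\psi_0=-\frac{d-2}{2}\int\!\sigma(da)\int_0^a\frac{1-e^{-by}}{b}\,db .
\end{equation}
Its radial logarithmic derivative is $-m/r$, with $m=(d-2)(1-L)$. Thus $\psi_0$
decays as $r^{2-d}$, and
\begin{equation}
-\frac{\nabla^2\psi_0}{\psi_0}=\frac{dm}{dy}+\frac{m(d-2-m)}{r^2}=g_0R,
\label{zero}
\end{equation}
where $g_0=d(d-2)/2$.

For the lower bound, take $g<g_0$ and $\theta\in(g/g_0,1)$, and set
$V=\psi_0^\theta+c$. Then
\begin{eqnarray}
(\nabla^2+gR)V&=&cgR-\psi_0^\theta\,(\theta g_0-g)R\nonumber\\
&&-\,\psi_0^\theta\,\theta(1-\theta)\,m^2/r^2 .
\end{eqnarray}
This is negative everywhere for small $c>0$, because $R$ decays faster than any
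power. The Feynman-Kac formula gives $\E Z_t^2\le V(0)/c$ for all $t$, which is
the classical criterion for the smooth phase \cite{msz}. In particular,
$\PP(Z_t\ge1/2)$ stays bounded away from zero. Since $\ln Z_t$ has Gaussian
concentration on the scale $\sqrt{gt}$, we get $f=0$. Hence $g_c\ge g_0$ and
$g_2\ge g_0$.

For the upper bound, take $\gamma>g_0$, and $\beta>1$ with $\beta g_0<\gamma$.
Set $\varrho=\sqrt{1+r^2}$ and
\begin{equation}
\psi=\psi_0^\beta\,e^{-\kappa(\varrho-1)} .
\end{equation}
Both $-\ln\psi_0$ and $\varrho-1$ are positive mixtures of the functions
$1-e^{-by}$, so $\psi$ is admissible \cite{schoenberg}. Using (\ref{zero}),
$\beta^2\ge\beta$ and $\varrho\nabla^2\varrho=d-1+\varrho^{-2}$, we find
\begin{eqnarray}
\frac{\nabla^2\psi}{\psi}+\gamma R&\ge&(\gamma-\beta g_0)R
+\frac{\kappa^2r^2}{\varrho^2}\nonumber\\
&&+\,\frac\kappa\varrho\big(2\beta m-d+1-\varrho^{-2}\big).
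\end{eqnarray}
At large $r$, the last bracket tends to $2\beta(d-2)-d+1$, which is positive for
$d\ge3$. Beyond some radius $r_0\ge1$ independent of $\kappa$, the right-hand
side therefore exceeds $\kappa^2/2$. For $r\le r_0$, the first term is bounded
below by a positive constant and the last one by $-\kappa d$. Thus (\ref{sub})
holds with some $\cE>0$ once $\kappa$ is small. Equation~(\ref{hp}) at $p=2$
then identifies $g_2=g_0$, and (\ref{var}) completes the proof of (\ref{main}).

\begin{table}[tp]
\caption{\label{table}Proved bounds on the critical coupling
$g_c=(\lambda^2D/4\nu^3)_c$ for the correlators (\ref{family}). The last row is
the factor that hypercontractivity gives on the lattice.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$d$ & 3 & 4 & 5 & 6 & 8\\ \hline
lower bound $g_2$ & 1.5 & 4 & 7.5 & 12 & 24\\
upper bound & 1.8 & 16/3 & 75/7 & 18 & 38.4\\
ratio (this work) & 1.2 & 1.33 & 1.43 & 1.5 & 1.6\\
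$d/2$ & 1.5 & 2 & 2.5 & 3 & 4
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} lists the resulting windows. In $d=3$ they give
$g_c=1.65\pm0.15$ for every choice of $\sigma$. The same windows contain the
threshold at which the martingale $Z_t$ starts to vanish at long times, because
it is bounded in $L^2$ for $g<g_2$ and tends to zero when $f<0$. The principle
(\ref{var}) is also useful outside the family (\ref{family}). For instance, the
pure Gaussian correlator satisfies $e^{-y}\ge R_1$, so the same trial function
gives $g_c\le d^2(d-2)/(d+2)$. In $d=3$ this is $1.8$, to be compared with
$g_2\approx1.34$, which follows from the known critical depth of a Gaussian well
\cite{well}.

The transition line thus follows the two-replica threshold, within a bounded
factor, through $d=4$ and in all higher dimensions. As $g_c$ depends on the
cutoff, our numbers cannot be compared directly with those of Ref.~\cite{canet}.
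They do provide a test for any NPRG truncation run with the noise
(\ref{family}). The factor $2d/(d+2)$ has natural limits. It equals 1 at $d=2$,
where the perturbative expansion starts, and it tends to 2 as $d\to\infty$, which
is the exact ratio for Gaussian disorder on a tree \cite{ds}.

Two questions are left open. We have not shown that this factor is attained in
any finite $d\ge3$. Nor have we proved (\ref{main}) for all correlators, since the
two-body ground state of a general $R$ need not be admissible. In that case
(\ref{var}) still holds, but the best $\gamma$ may exceed $g_2$. Within the
present approach, the only losses in the moment bound come from the choice of
$\psi$, from Jensen's inequality, and from (\ref{tri}), which is an equality when
$\nabla C$ is linear. Keeping the three-replica term in (\ref{exact}), or using
non-Gaussian terminal fields, are natural ways to narrow the window further.

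\end{document}
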